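\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{array}

\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\La}{\mathfrak a}
\newcommand{\Ls}{\mathfrak s}
\newcommand{\Lz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}

\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\G}{\mathbf G_2}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\OG}[1]{\mathbf{O}(#1)}
\newcommand{\SL}[1]{\mathbf{SL}(#1)}
\newcommand{\GL}[1]{\mathbf{GL}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}
\newcommand{\End}{\operatorname{End}}

\newcommand{\Pf}{{\em Proof}. }
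\newcommand{\EPf}{\hfill$\square$}

\newtheorem{thm}{Theorem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Compact linear groups\\ defined by exterior forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact connected linear groups that are
determined, up to finitely many components, by their invariant
exterior forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a Euclidean space and let $H\subset\SO V$ be a compact
connected group. Using the metric to identify $V$ with its dual, we
write $A(H)=(\Lambda V)^H$ for the algebra of invariant exterior
forms. It gives rise to two connected groups,
\begin{eqnarray*}
K(H) & = & \{g\in\OG V:\ g\varphi=\varphi\ \mbox{for all }\varphi\in A(H)\}^0,\\
L(H) & = & \{g\in\GL V:\ g\varphi=\varphi\ \mbox{for all }\varphi\in A(H)\}^0,
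\end{eqnarray*}
where the superscript denotes the identity component, and
$H\subset K(H)\subset L(H)$. Up to finite coverings, the equality
$K(H)=H$ says that an $H$-structure on a manifold can be specified by
a Riemannian metric together with differential forms. The equality
$L(H)=H$ says that the forms alone suffice, as they do for $\G$ and
$\Spin7$.

In his work on exceptional holonomy, Bryant~\cite{Br} called a
subgroup of $\OG V$ \emph{admissible} if it is the stabilizer of its
invariant forms. This leads to the problem of deciding which groups
are admissible, for which we know of no earlier classification. The
analogous problem for invariant polynomials was studied by
Solomon~\cite{So1,So2} and by Garibaldi and Guralnick~\cite{GG}. In
the exterior case, Kostant~\cite{Ko} attached to every orthogonal
representation an invariant $4$-form whose vanishing leads to a
symmetric space. Moroianu and Semmelmann~\cite{MS} applied this
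construction to representations with few invariant $4$-forms,
including complex and quaternionic ones, and Panyushev~\cite{Pa}
studied representations for which $A(H)$ is an exterior algebra.

We solve the problem at the level of identity components, by computing
$K(H)$ and $L(H)$ for every compact connected $H$. For irreducible
groups the answer is the following.

\begin{thm}\label{thm:irr}
Let $H\subset\SO V$ be compact, connected and irreducible. Then
$L(H)=K(H)=H$, except in the following cases:
\[\begin{array}{|c|c|c|c|}
\hline
H & V & K(H) & L(H)\\
\hline
\SO n,\ n\geq2 & \R^n & H & \SL{n,\R}\\
\U m,\ m\geq2 & \CC^m & H & \SP{2m,\R}\\
\U1\times\SO3 & \CC\otimes\R^5 & H & \SL{2,\R}\times\SO3\\
\hline
\SO3 & \R^5 & \SO5 & \SL{5,\R}\\
\SO3 & \R^7 & \G & \G\\
\SU2\cdot Z & S^3(\CC^2) & \SP2\cdot Z & \SP2\cdot Z\\
\U1\times\SO m,\ m\geq3\mbox{ odd} & \CC\otimes\R^m & \U m & \SP{2m,\R}\\
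\hline
\end{array}\]
Here $Z$ is one of the groups $\{1\}$, $\U1$, $\SP1$ of quaternionic
scalars.
\end{thm}

The general statement needs some notation. Let $V_1,\ldots,V_s$ be the
isotypic components of $V$ of complex type. Let $J_a$ be a complex
structure on $V_a$ which is central in $\End_H(V_a)$, extended by
zero on $V_a^\perp$. A complex form has \emph{charge} $n\in\Z^s$ if
each $J_a$, acting as a derivation, multiplies it by $in_a$. Let
$N(H)$ be the set of charges of the nonzero $H$-invariant complex
forms, and put
\[ \hat\Lz=\Bigl\{\sum t_aJ_a:\ \sum t_an_a=0\mbox{ for all }n\in N(H)\Bigr\}. \]

We call a simple ideal $\Ls$ of the Lie algebra $\Lh$ of $H$
\emph{special} if there is an irreducible $H$-submodule $U$ such that
$\Ls$ acts trivially on $U^\perp$ and $(\Ls,U)$ occurs in this list:
\begin{enumerate}
\item[(a)] $\Ls=\so(3)$, acting irreducibly on $U=\R^5$. Put
$\hat\Ls=\so(5)$.
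\item[(b)] $\Ls=\so(3)$, acting irreducibly on $U=\R^7$. Put
$\hat\Ls=\mathfrak g_2$.
\item[(c)] $\Ls=\su(2)$ and $U=S^3(\CC^2)$. Put $\hat\Ls=\syp(2)$.
\item[(d)] $\Ls=\so(m)$ with $m\geq3$ odd, $U=\CC\otimes\R^m=V_a$, and
$n_a\in\{0,\pm m\}$ for all $n\in N(H)$. Put $\hat\Ls=\su(m)$.
\end{enumerate}
In each case $\Ls\subset\hat\Ls\subset\so(U)$. If $\Ls$ is not
special, put $\hat\Ls=\Ls$. Finally, a group $F\subset\SO U$ is a
\emph{factor} of $K\subset\SO V$ if $K=F\times K'$ with
$K'\subset\SO{U^\perp}$.

\begin{thm}\label{thm:main}
Let $H\subset\SO V$ be compact and connected.
\begin{enumerate}
\item The Lie algebra of $K(H)$ is $\hat\Lz\oplus\bigoplus\hat\Ls$,
where $\Ls$ runs over the simple ideals of $\Lh$.
\item The group $L(H)$ is obtained from $K(H)$ by replacing each factor
equal to $\SO n$ on $\R^n$, to $\U m$ on $\CC^m$, or to
$\U1\times\SO3$ on $\CC\otimes\R^5$, by $\SL{n,\R}$, $\SP{2m,\R}$, or
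$\SL{2,\R}\times\SO3$, respectively.
\end{enumerate}
\end{thm}

If $H$ is semisimple, then $\hat\Lz=0$, because the complex volume
forms of the $V_a$ are invariant, and case~(d) cannot occur. Thus a
semisimple group satisfies $K(H)=H$ exactly when it has no ideal of
type (a), (b) or~(c).

We do not determine the component groups of the full stabilizers,
which may be nontrivial (see Remark~\ref{rmk:comp}).

\section{Preliminaries}

Throughout the paper $K=K(H)$ and $L=L(H)$, with Lie algebras $\Lk$
and~$\Ll$. Note that $A(K)=A(H)$. We identify $\so(V)$ with
$\Lambda^2V$. If a group or a Lie algebra preserves a subspace $U$, a
subscript $U$ denotes its image in $\End(U)$.

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item[(a)] $L$ preserves every $H$-submodule $U$ and acts on it with
determinant one. Moreover $A(H_U)=A(K_U)$.
\item[(b)] $K$ commutes with $\End_H(V)$. In particular, the
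centralizer of $\Lh$ in $\Lk$ is the center of $\Lk$, and this center
is $\hat\Lz$.
\item[(c)] $L$ is closed under transposition.
\end{enumerate}
\end{lem}

\Pf The volume element of $U$ is a decomposable element of $A(H)$.
This and the inclusion $\Lambda U\subset\Lambda V$ give~(a).

The skew-symmetric elements of $\End_H(V)$ are invariant $2$-forms, and
the symmetric ones are linear combinations of orthogonal projections
onto submodules. Hence $K$ commutes with both kinds. An element of
$\Lk$ centralizing $\Lh$ is therefore central in $\Lk$ and in
$\End_H(V)$, so it has the form $\sum t_aJ_a$. Such an element kills
$A(H)$ if and only if it lies in $\hat\Lz$. This proves~(b).

For~(c), note that $A(H)$ is preserved by the Hodge star, and that
$*(g\varphi)=(g^t)^{-1}(*\varphi)$ when $\det g=1$. \EPf

\medskip

Let $b:S^2(\Lambda^2V)\to\Lambda^4V$ be exterior multiplication. Its
kernel is the space of algebraic curvature tensors, and those with
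values in $\Lk$ form the space
\[ \mathcal R(\Lk)=\{R\in S^2\Lk:\ b(R)=0\}. \]
For an ideal $\Ls$ of $\Lh$ with orthonormal basis $\{\xi_j\}$, put
$C_\Ls=\sum\xi_j\otimes\xi_j$. Then $b(C_\Ls)$ is Kostant's $4$-form
for $\Ls$. It lies in $A(H)$, so it is fixed by $K$. This places strong
restrictions on the simple ideals of $\Lh$ which are not ideals
of~$\Lk$.

\begin{prop}\label{prop:key}
Let $\Ls$ be a simple ideal of $\Lh$ which is not an ideal of $\Lk$.
Then:
\begin{enumerate}
\item[(a)] $K$ acts nontrivially on $\mathcal R(\Lk)$;
\item[(b)] there is an irreducible $H$-submodule $U$ such that $\Ls$
acts trivially on~$U^\perp$.
\end{enumerate}
\end{prop}

\Pf As an operator on $\Lk$, the tensor $C_\Ls$ is the orthogonal
projection onto $\Ls$. Hence $X\cdot C_\Ls\neq0$ for some $X\in\Lk$.
On the other hand $b(X\cdot C_\Ls)=X\cdot b(C_\Ls)=0$. Thus
$X\cdot C_\Ls$ is a nonzero element of $\mathcal R(\Lk)$, and it is
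orthogonal to all $K$-invariant tensors. This proves~(a).

Choose an irreducible submodule $U$ on which $\Ls$ acts nontrivially,
and suppose that $\Ls$ also acts nontrivially on $U^\perp$. Write
$\xi=\xi'+\xi''$ for the components of $\xi\in\Ls$ in $\Lambda^2U$ and
$\Lambda^2U^\perp$. Since $\Ls$ is simple, both projections are
homotheties onto their images $\Ls'$ and $\Ls''$. The component of
$b(C_\Ls)$ in $\Lambda^2U\otimes\Lambda^2U^\perp$ is
$2\sum\xi_j'\otimes\xi_j''$, and it is $K$-invariant by
Lemma~\ref{lem:formal}(a). As a map $\Lambda^2U\to\Lambda^2U^\perp$,
it vanishes on the orthogonal complement of $\Ls'$ and is a nonzero
multiple of $\xi'\mapsto\xi''$ on $\Ls'$. It follows that $\Ls'$ is
$K$-stable and that $\xi'\mapsto\xi''$ is $K$-equivariant. The graph
of this map is $\Ls$, so $\Ls$ is an ideal of $\Lk$, a
contradiction. \EPf

\medskip

Part~(a) will be combined with the next theorem. The transitivity is
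Simons' theorem on holonomy systems~\cite{Si}. The list is that of
Montgomery, Samelson and Borel (see~\cite{Be}, 7.13), with $\Spin9$
omitted because $\mathcal R(\mathfrak{spin}(9))$ is
one-dimensional~\cite{A,BG}.

\begin{thm}[Berger, Simons]\label{thm:simons}
Let $K\subset\SO V$ be a compact connected irreducible group which acts
nontrivially on $\mathcal R(\Lk)$. Then $K$ is transitive on the unit
sphere, and it is one of
\[ \SO n,\quad\U m,\quad\SU m,\quad\SP m\cdot Z,\quad
\G\subset\SO7,\quad\Spin7\subset\SO8, \]
where $m\geq2$ and $Z$ is $\{1\}$, $\U1$ or $\SP1$.
\end{thm}

We also need \'E.~Cartan's construction of symmetric spaces, and his
description of their cohomology (see~\cite{Ko,Si,MS}).

\begin{thm}[Cartan]\label{thm:cartan}
Let $H\subset\SO V$ be compact, connected and irreducible, with
$\dim V\geq2$. Suppose that $\mathcal R(\Lh)$ contains an
$H$-invariant element which is nondegenerate on~$\Lh$. Then $(H,V)$ is
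the isotropy representation of a simply connected irreducible
symmetric space $X$ of compact type, and $A(H)\cong H^*(X;\R)$.
\end{thm}

The last tool concerns $L$. This group is the identity component of a
real algebraic group and is closed under transposition. Hence it is
reductive, with maximal compact subgroup $K$ and Cartan decomposition
$\Ll=\Lk+\Lp$, where $\Lp$ consists of symmetric operators. We refer
to~\cite{Kn}, Chapter~VII, for the structure theory. Fix a maximal
Abelian subspace $\La\subset\Lp$ and a minimal parabolic subgroup
$P=M\exp(\La)N$. For a $P$-stable subspace $E\subset V$, define
$\lambda_E\in\La^*$ by $\lambda_E(X)=\operatorname{tr}(X|_E)$. The
following argument is the one used for the Cartan--Helgason theorem
(\cite{He}, Chapter~V, Theorem~4.1).

\begin{lem}\label{lem:spherical}
If $E$ is $P$-stable and $M$ acts on $E$ with determinant one, then
$\lambda_E=0$.
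\end{lem}

\Pf A unit volume element $w$ of $E$ is fixed by $MN$ and has weight
$\lambda_E$. For $\bar n\in N^t$ we have $\langle\bar nw,w\rangle=1$.
Therefore $\langle kw,w\rangle>0$ for all $k$ in the dense open subset
$K\cap N^tP$ of $K$, and the average $\bar w=\int_Kkw\,dk$ satisfies
$\langle\bar w,w\rangle>0$. But $\bar w\in A(H)$ is killed by $\La$,
which acts by symmetric operators. Hence $\lambda_E=0$. \EPf

\section{The classification}

We first compute $K$ for irreducible groups, then $K$ in general, and
finally~$L$.

\subsection{The case of an irreducible group}\label{sec:irr}

Assume that $H$ is irreducible and that $K\neq H$. We show that $(H,K)$
occurs in one of the last four rows of Theorem~\ref{thm:irr}.

Some simple ideal of $\Lh$ is not an ideal of $\Lk$. Otherwise
Lemma~\ref{lem:formal}(b) gives $\Lk=[\Lh,\Lh]\oplus\hat\Lz$. By
irreducibility $\dim\hat\Lz\leq1$, so $\Lh$ is semisimple and
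$\Lk=\Lh\oplus\R J$ for a complex structure $J$. The complex volume
form is then fixed by $H$ and not by $K$, which is absurd.

By Proposition~\ref{prop:key}(a), $K$ is one of the groups in
Theorem~\ref{thm:simons}. We treat them in turn. The device of adding
$\U1$ or $\SP1$ in order to reach a symmetric space is taken
from~\cite{MS}.

\subsubsection{$K=\SO n$.}

A proper connected irreducible subgroup of $\SO n$ with $n\leq4$
preserves a complex structure on $\R^4$, and so has an invariant
$2$-form. Thus $n\geq5$. There is then no invariant $4$-form, so
$b(C_\Lh)=0$. By Theorem~\ref{thm:cartan}, $H$ is the isotropy group of
a symmetric space with the real cohomology of a sphere. According to
Wolf~\cite{W}, the only simply connected symmetric spaces of this kind
are the spheres and $\SU3/\SO3$. Hence $H=\SO3$ and $n=5$.

\subsubsection{$K=\U m$ or $\SU m$.}\label{sec:u}

The group $H'=H\cdot\U1$ has the same invariants as $\U m$, namely the
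polynomials in the K\"ahler form $J$. Its Lie algebra is
$\Lh_0\oplus\R J$, where $0\neq\Lh_0=[\Lh,\Lh]\subset\su(m)$. So there
is a constant $c$ such that
\[ R=C_{\Lh_0}-c\,J\otimes J \]
is a curvature tensor. A curvature tensor with values in $\su(m)$ is
Ricci flat, whereas $C_{\Lh_0}$ has positive trace. Hence $c\neq0$, and
Theorem~\ref{thm:cartan} produces an irreducible Hermitian symmetric
space $X$ with isotropy group $H'$. Its complex dimension is $m$ and
its Euler characteristic is $\chi=m+1$. The irreducible Hermitian
symmetric spaces are the following.
\[\begin{array}{|c|c|c|}
\hline
X & m & \chi\\
\hline
\SU{p+q}/\mathbf S(\U p\times\U q) & pq & \binom{p+q}p\\
\SO{m+2}/\SO2\times\SO m,\ m\geq3 & m & 2[m/2]+2\\
\SP r/\U r,\ r\geq3 & r(r+1)/2 & 2^r\\
\SO{2r}/\U r,\ r\geq5 & r(r-1)/2 & 2^{r-1}\\
\mathbf E_6/\Spin{10}\cdot\U1 & 16 & 27\\
\mathbf E_7/\mathbf E_6\cdot\U1 & 27 & 56\\
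\hline
\end{array}\]
Thus $X$ is a projective space or a quadric of odd dimension. In the
first case $\Lh_0=\su(m)$ is an ideal of $\Lk$, which has been
excluded. In the second case $\Lh_0=\so(m)$. Irreducibility then forces
$H=\U1\times\SO m$, and so $K=\U m$.

\subsubsection{$K=\SP m\cdot Z$, where $m\geq2$.}

The center of $\Lh$ lies in $\syp(1)$ by Lemma~\ref{lem:formal}(b).
Suppose that a simple ideal of $\Lh$ projects nontrivially to both
$\syp(m)$ and $\syp(1)$. Then $\syp(m)\otimes\syp(1)$ contains a
nonzero $H$-invariant vector. Exterior multiplication is nonzero on
this irreducible $\SP m\cdot\SP1$-module, hence injective. We obtain an
$H$-invariant $4$-form which is not fixed by $\SP m$, a contradiction.
Therefore $H=H_0\cdot Z'$, with $H_0\subset\SP m$ and $Z'\subset Z$
connected. Comparing the invariant $2$-forms in $\syp(1)$, we find
that $Z'=Z$.

The group $H'=H_0\cdot\SP1$ has the same invariants as
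$\SP m\cdot\SP1$, namely the polynomials in $b(C_{\syp(1)})$. As in
section~\ref{sec:u}, the tensor $C_{\Lh_0}-c\,C_{\syp(1)}$ is a
curvature tensor for some $c\neq0$. So $H'$ is the isotropy group of a
quaternion-K\"ahler symmetric space $X$ of quaternionic dimension $m$,
with $\chi=m+1$. These spaces are indexed by their isometry groups
(see~\cite{Be}, Chapter~14), and $\chi$ is the number of positive long
roots.
\[\begin{array}{|c|c|c|}
\hline
\mbox{group} & m & \chi\\
\hline
\SP{m+1} & m & m+1\\
\SU{m+2} & m & (m+1)(m+2)/2\\
\SO{m+4} & m & ([m/2]+1)([m/2]+2)\\
\G & 2 & 3\\
\mathbf F_4 & 7 & 12\\
\mathbf E_6,\ \mathbf E_7,\ \mathbf E_8 & 10,\ 16,\ 28 & 36,\ 63,\ 120\\
\hline
\end{array}\]
The first row would give $H=K$. Hence $X=\G/\SO4$, and $H=\SU2\cdot Z$
acts on $S^3(\CC^2)$.

\subsubsection{$K=\G$ or $\Spin7$.}

The proper connected irreducible subgroups of $\SO7$ are $\G$ and
$\SO3\subset\G$. So $K=\G$ gives $H=\SO3$.

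If $K=\Spin7$, then $\Lambda^4\R^8$ contains the module
$S^2_0(\R^7)$. The group $H$ has no fixed vector in it, so $H$ is
irreducible on $\R^7$. It therefore lies in a conjugate of $\G$ and
fixes a vector in $\R^8$, which is impossible.

\subsection{The examples and the case of a reducible group}\label{sec:red}

We now prove Theorem~\ref{thm:main}(1). We first check that
$\hat\Ls\subset\Lk$ for every special ideal~$\Ls$. Since
\[ A(H)\subset(\Lambda U)^\Ls\otimes\Lambda U^\perp, \]
in cases (a)--(c) it is enough to see that $\Ls$ and $\hat\Ls$ have the
same invariants in $\Lambda U$. We denote irreducible representations
of $\su(2)$ by their dimensions.

In case~(a), $\Lambda^2U=\mathbf3+\mathbf7$, so the invariants have
degrees $0$ and $5$. In case~(b),
\[ \Lambda^2U=\mathbf3+\mathbf7+\mathbf{11},\qquad
\Lambda^3U=\mathbf1+\mathbf5+\mathbf7+\mathbf9+\mathbf{13}, \]
so there is one invariant in each of the degrees $0,3,4,7$, as for $\G$.
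In case~(c), the invariants of bidegree $(p,q)$ are the equivariant
maps $\Lambda^q\CC^4\to\Lambda^p\CC^4$. The modules $\Lambda^p\CC^4$
decompose as $\mathbf1,\ \mathbf4,\ \mathbf1+\mathbf5,\ \mathbf4,\
\mathbf1$ under both $\su(2)$ and $\syp(2)$, so the invariants agree.

Next let $\Ls=\so(m)$, with $m$ odd, act on an irreducible submodule
$U=\CC\otimes\R^m=V_a$ and trivially on $U^\perp$. The modules
$\Lambda^p\CC^m$ are irreducible under $\Ls$, and the only equivalences
among them are $\Lambda^p\cong\Lambda^{m-p}$. Consequently the complex
$\Ls$-invariants in $\Lambda U$ are spanned by the powers of $J_a$,
which have charge zero, and by one form of each charge $m-2p$, where
$0\leq p\leq m$. Among these, $\su(m)$ kills exactly those of charge
$0$ or $\pm m$. Thus $\su(m)\subset\Lk$ if and only if the condition on
charges in~(d) holds.

Conversely, let $\Ls$ be a simple ideal of $\Lh$ which is not an ideal
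of $\Lk$, and take $U$ as in Proposition~\ref{prop:key}(b). Then $\Ls$
is an ideal of $\Lh_U$ but not of $\Lk_U$, and $K_U\subset K(H_U)$ by
Lemma~\ref{lem:formal}(a). Apply section~\ref{sec:irr} to $H_U$. That
argument used only that $K$ is a compact connected group, properly
containing $H$, with the same invariants. So it applies equally to the
pair $(H_U,K_U)$, and shows that $(\Ls,U)$ is one of the
representations in (a)--(d), with $\hat\Ls$ an ideal of $\Lk_U$.

The ideal of $\Lk$ generated by $\Ls$ lies in $\so(U)$, so it equals
$\hat\Ls$. In case~(d), the condition on charges now follows from
$\hat\Ls\subset\Lk$. Hence $\Ls$ is special.

We have shown that $\hat\Ls$ is an ideal of $\Lk$ for every simple
ideal $\Ls$ of $\Lh$. The ideal complementary to $\bigoplus\hat\Ls$
commutes with $[\Lh,\Lh]$. By Lemma~\ref{lem:formal}(b) it also
commutes with the center of $\Lh$, and therefore equals $\hat\Lz$.
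This proves Theorem~\ref{thm:main}(1).

\subsection{The case of a noncompact stabilizer}

The eigenspaces of an element of $\Lp$ which is central in $\Ll$ are
$H$-submodules, so this element is zero by Lemma~\ref{lem:formal}(a).
It therefore suffices to find the noncompact simple ideals of $\Ll$.
Let $\Ll_0$ be one of them and write $\Ll=\Ll_0\oplus\Ll'$.

\subsubsection{The ideal $\Ll_0$ is split.}

Let $\alpha$ be a simple restricted root of $\Ll_0$. Choose
$X\in\La\cap\Ll_0$ with $\alpha(X)=1$ on which the other simple roots
vanish, and let $P_\alpha\supset P$ be the associated maximal parabolic
subgroup. The eigenspace $E\subset V$ of the largest eigenvalue of $X$
is $P_\alpha$-stable, and $\lambda_E(X)>0$.

Suppose that $\alpha$ has multiplicity at least two. Then the Bruhat
decomposition of $L/P_\alpha=K/(K\cap P_\alpha)$ has no cell of
dimension one, so this manifold is simply connected and
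$K\cap P_\alpha$ is connected. Its subgroup $M$ then acts on $E$ with
determinant one, contrary to Lemma~\ref{lem:spherical}. Thus all simple
restricted roots have multiplicity one, and $\Ll_0$ is split.

Since this holds for each noncompact simple ideal, $M$ is generated by
its identity component and by elements $\gamma_\alpha$, one for each
root, which act on a vector of weight $\mu$ as
$(-1)^{\langle\mu,\alpha^\vee\rangle}$ (\cite{Kn}, Chapter~VII, \S5).
Call a weight \emph{even} if its pairings with all coroots are even.
Lemma~\ref{lem:spherical} now says:
\begin{equation}\label{eq:even}
\mbox{if $E$ is $P$-stable and $\lambda_E$ is even, then $\lambda_E=0$.}
\end{equation}

\subsubsection{The representations of $\Ll_0$ in $V$.}\label{sec:minuscule}

Let $U$ be an irreducible $H$-submodule on which $\Ll_0$ acts
nontrivially. The irreducible representations of a split algebra are
absolutely irreducible, so $U=U_0\otimes W$, where $\Ll_0$ acts
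irreducibly on $U_0$ and $\Ll'$ acts on $W$. Since $\Ll_0$ is closed
under transposition, the metric on $U$ is a tensor product metric.

The Casimir operator of $\Lk\cap\Ll_0$ on $U$ is symmetric and commutes
with $H$, so it is a scalar. It has the form
$\sum_{\alpha>0}c_\alpha(e_\alpha-e_\alpha^t)^2$, with root vectors
$e_\alpha$ and constants $c_\alpha\neq0$. Taking the component of
weight $2\alpha$ gives $e_\alpha^2=0$ on $U$. Hence $U_0$ is minuscule.

If $E_0\subset U_0$ is stable under the Borel subalgebra of $\Ll_0$,
then $E=E_0\otimes W$ is $P$-stable and
$\lambda_E=(\dim W)\lambda_{E_0}$. Taking for $E_0$ the highest weight
line, we see from~(\ref{eq:even}) that $\dim W$ is odd. In each of the
following cases we exhibit a subspace $E_0$ with $\lambda_{E_0}$ even
and nonzero, so the case does not occur. The notation for weights is
Bourbaki's.
\begin{itemize}
\item Type $A_{n-1}$ and $U_0=\Lambda^k\R^n$, with $2\leq k\leq n-2$.
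Let $v_1,\ldots,v_n$ be the standard basis. For $k=2$ take
$E_0=\Lambda^2\langle v_1,v_2,v_3\rangle$, which gives
$2(\varepsilon_1+\varepsilon_2+\varepsilon_3)$. For $k\geq3$ take
\[ E_0=v_1\wedge\cdots\wedge v_{k-3}\wedge
\Lambda^3\langle v_{k-2},\ldots,v_{k+2}\rangle, \]
which gives $10(\varepsilon_1+\cdots+\varepsilon_{k-3})
+6(\varepsilon_{k-2}+\cdots+\varepsilon_{k+2})$.
\item Type $B_n$, $n\geq3$, and the spin representation. The four
weights whose first $n-2$ coordinates equal $\frac12$ have sum
$2(\varepsilon_1+\cdots+\varepsilon_{n-2})$.
\item Type $D_n$, $n\geq4$. In the vector representation, the weights
$\varepsilon_1,\ldots,\varepsilon_n$ have sum $2\varpi_n$. In a
half-spin representation, the four weights whose first $n-3$
coordinates equal $\frac12$ have sum
$2(\varepsilon_1+\cdots+\varepsilon_{n-3})$.
\item Type $E_6$ or $E_7$. Up to a diagram automorphism, the highest
weight is $\varpi_1$ or $\varpi_7$, respectively. Let $E_0$ be
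generated from the highest weight vector by the Levi subalgebra with
nodes $\{1,3,4,2\}$ or $\{7,6,5,4,2\}$. It is the standard module for
$A_4$ or $A_5$, and $\lambda_{E_0}$ is $2\varpi_5$ or $2\varpi_3$.
\end{itemize}
The only minuscule representations left are the standard
representations of $\sll(n,\R)$ and $\syp(2m,\R)$ and their duals.

Furthermore, $\Ll_0$ acts trivially on $U^\perp$. Indeed, suppose that
it acts nontrivially on an irreducible submodule $U_0'\otimes W'$ of
$U^\perp$. Each of $U_0$ and $U_0'$ contains a Borel-stable line or
hyperplane, say $E_0$ and $E_0'$, whose weights have sum $\varpi_1$.
For $E=(E_0\otimes W)\oplus(E_0'\otimes W')$ we get
$\lambda_E=(\dim W+\dim W')\varpi_1$. Both dimensions are odd, so this
contradicts~(\ref{eq:even}).

\subsubsection{The space $W$.}

If $\dim W=1$, then $\Ll'$ acts trivially on $U$. In this case $K$ has
the factor $\SO n$ or $\U m$, and $\Ll_0$ is $\sll(n,\R)$ or
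$\syp(2m,\R)$, respectively.

Suppose now that $d=\dim W\geq3$. Choose an orthonormal basis $\{w_k\}$
of $W$ and an orthonormal basis $\{v_i\}$ of $U_0$ consisting of weight
vectors, with weights $\mu_i$. The $4$-form
\[ \sum_{i<j}\Bigl(\sum_k(v_i\otimes w_k)\wedge(v_j\otimes w_k)\Bigr)^2 \]
is invariant under $\SO{U_0}\times\SO W$, hence under $K$, and so it is
killed by $\La$. Its summands are linearly independent and have weights
$2(\mu_i+\mu_j)$. Thus $\mu_i+\mu_j=0$ whenever $i\neq j$, which forces
$\dim U_0=2$ and $\Ll_0=\sll(2,\R)$.

No other noncompact simple ideal acts on $U$, because its multiplicity
space would have even dimension, contrary to
section~\ref{sec:minuscule}. Write $\Lk=\R J\oplus\Lk'$, where
$J\in\Ll_0$ is the complex structure of $U=\CC\otimes W$ and
$\Lk'=\Lk\cap\Ll'$. The complex $\Lk'$-invariant forms are an
$\Ll_0$-module, and $A(K)\otimes\CC$ is its subspace of $J$-charge
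zero. By the representation theory of $\sll(2,\R)$, this subspace is
killed by $\Ll_0$ if and only if
\begin{equation}\label{eq:two}
\mbox{no nonzero $\Lk'$-invariant complex form has $J$-charge $2$.}
\end{equation}
Here the complexification of $\Lambda U$ is the sum of the spaces
$\Lambda^pW\otimes\Lambda^qW\otimes\CC$, and the charge on such a space
is $p-q$.

Assume that $\Lk'$ has a nonzero invariant in $\Lambda^jW$ for some
$0<j<d$. As $d$ is odd, the Hodge star allows us to take $j=2r$. The
comultiplication
$\Lambda^{2r}W\to\Lambda^{r+1}W\otimes\Lambda^{r-1}W$ is injective, so
we obtain a contradiction to~(\ref{eq:two}). Hence $\Lk'$ has the same
invariants in $\Lambda W$ as $\so(d)$. By section~\ref{sec:irr}, its
image in $\so(W)$ is $\so(d)$, or else it is $\so(3)$ and $d=5$.

In either case $\Lk'$ acts on $W$ through a single simple ideal. If
this ideal acted nontrivially on $U^\perp$, there would be a nonzero
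$\Lk'$-invariant in $\Lambda^2W\otimes\Lambda^2U^\perp$, again contrary
to~(\ref{eq:two}). Therefore $K$ has a factor $\U1\times\SO d$ on
$\CC\otimes\R^d$, or $\U1\times\SO3$ on $\CC\otimes\R^5$. The first is
impossible, since it would give $\su(d)\subset\Lk$ by
section~\ref{sec:red}.

\subsubsection{The examples.}

We have seen that every noncompact simple ideal of $\Ll$ arises from a
factor of $K$ in the way described in Theorem~\ref{thm:main}(2).
Conversely, if $K=F\times K'$ with $F$ a factor, then
$A(K)=A(F)\otimes A(K')$. The invariants of $\SO n$ are fixed by
$\SL{n,\R}$, and those of $\U m$ are fixed by $\SP{2m,\R}$. For
$F=\U1\times\SO3$, the modules $\Lambda^p\R^5$, $0\leq p\leq5$, are
\[ \mathbf1,\quad\mathbf5,\quad\mathbf3+\mathbf7,\quad
\mathbf3+\mathbf7,\quad\mathbf5,\quad\mathbf1. \]
No constituent is shared by $\Lambda^p$ and $\Lambda^{p+2}$.
So~(\ref{eq:two}) holds, and $\SL{2,\R}$ fixes $A(F)$.

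This proves Theorem~\ref{thm:main}(2). Together with
sections~\ref{sec:irr} and~\ref{sec:red}, it also proves
Theorem~\ref{thm:irr}.

\begin{rmk}\label{rmk:comp}
\em
The passage to identity components is needed in Theorem~\ref{thm:irr}.
For $H=\SU3$ acting on $S^2(\CC^3)=\CC^6$, the only constituent shared
by two different exterior powers of $\CC^6$ is the trivial one, in
degrees $0$ and $6$. Hence all invariant forms have even degree and are
fixed by $-1$, which does not belong to $H$.
\end{rmk}

\end{document}
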